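\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The long exact sequence of basic VA cohomology]
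{Harrison cohomology and the long exact sequence of basic vertex algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the basic complex of an arbitrary vertex algebra $V$ gives a long exact sequence for the cohomology of $V$ if and only if $\partial V$ is a free $\F[\partial]$-module and $\ker\partial$ has zero Harrison cohomology. For $V$ of countable dimension, and any coefficients, we identify the cokernel of the comparison map with a Harrison complex. The cohomology of any conformal vertex algebra is shown to lie in two weights, one of which is the basic cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Casimir elements, derivations and deformations of Lie conformal algebras, Poisson vertex algebras and vertex algebras are described by the cohomology theories of \cite{BKV99,DSK13,BDSHK19}. For the first two structures, many computations pass through an auxiliary complex, called basic. Its cohomology is easier to find, and it is tied to the cohomology of interest by a long exact sequence \cite{BKV99,DSK13,BDSK20}.

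Let $V$ be a vertex (super)algebra, not necessarily unital, and let $M$ be a $V$-module. The $n$-cochains of the vertex algebra cohomology complex $C(V,M)$ take values in
$$
M_n=M[\lambda_1,\dots,\lambda_n]/\langle\partial+\lambda_1+\dots+\lambda_n\rangle\,.
$$
Building on the work of Tamarkin \cite{Tam02}, De Sole, Heluani and Kac \cite{DSHK25} constructed the \emph{basic complex} $\wt C(V,M)$, whose cochains take values in $M[\lambda_1,\dots,\lambda_n]$. It has an endomorphism $\partial$ and a morphism $\varphi\colon\wt C(V,M)\to C(V,M)$ with kernel $\partial\wt C(V,M)$. Denote by $\wt H$ and $H$ the cohomology of these two complexes, and let
$$
\Gamma=\Gamma(V,M)=\operatorname{Im}\varphi\,,\qquad M^\partial=\ker(\partial|_M)\,,\qquad K=V^\partial\,.
$$
Then there is a long exact sequence
\begin{equation}\label{eq:les}
\begin{split}
0\to M^\partial&\to\wt H^0\xrightarrow{\ \partial\ }\wt H^0\to H^0(\Gamma)\to\wt H^1\to\cdots\\
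\cdots&\to\wt H^n\xrightarrow{\ \partial\ }\wt H^n\to H^n(\Gamma)\to\wt H^{n+1}\to\cdots\,.
\end{split}
\end{equation}
To use it, one must be able to replace $H^n(\Gamma)$ by $H^n(V,M)$. By \cite[Prop.5.7]{DSHK25}, $\varphi$ is surjective if $V$ is free over $\F[\partial]$. No nonzero unital vertex algebra is free, since $\partial\vac=0$, and the comparison of $\Gamma$ with the whole complex is left there as an open problem. In the present paper we solve this problem.

Our first result needs no assumption on $V$ (Theorem \ref{thm:criterion}):
\begin{equation}\label{eq:intro-criterion}
\begin{array}{c}\Gamma(V,V)\hookrightarrow C(V,V)\\ \text{is a quasi-isomorphism}\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c}\partial V\text{ is free over }\F[\partial]\\ \text{and } H_{\Har}(K,K)=0\,.\end{array}
\end{equation}
Here $H_{\Har}$ is the Harrison cohomology of the commutative algebra $K$. If $V$ is unital and $K$ is finitely generated, the last condition says that $K$ is a finite product of finite field extensions of $\F$, and the quasi-isomorphism then holds for all $M$. In particular, \eqref{eq:les} computes $H(V,M)$ for every unital vertex algebra with center $\F\vac$ which is either conformal or of countable dimension. It also does so for every non-negatively graded one with $\ker\partial^2=\F\vac$.

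Our second result describes the cokernel of $\varphi$, whether or not it is acyclic. Let $T$ be the torsion submodule of $V$, and let $R\supset T$ be the common kernel of all $\F[\partial]$-linear maps $V\to\F[\partial]$. We construct an exact sequence of complexes (Theorem \ref{thm:coker})
\begin{equation}\label{eq:intro-coker}
0\to\Gamma(V,M)\to C(V,M)\to C_{\Har}(T,R;M)\to0\,.
\end{equation}
The last term consists of the Harrison cochains commuting with $\partial$ which have one argument in $R$ and all the others in $T$. This holds for all $M$ and for a class of vertex algebras that includes all conformal ones and all those of countable dimension. It does not hold for all vertex algebras of uncountable dimension (Example \ref{ex:tree}).

Finally, for any conformal vertex algebra $V$ and conformal module $M$, we prove that $H(V,M)$ lies in the weights $0$ and $-1$, and that its part of weight $-1$ is the basic cohomology (Theorem \ref{thm:conf}). If the center of $V$ is $\F\vac$, then
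\begin{equation}\label{eq:intro-conf}
H^n(V,M)\simeq\wt H^n(V,M)\oplus\wt H^{n+1}(V,M)\,,\qquad n\geq0\,,
\end{equation}
and the Lie superalgebra $H(V,V)/\F\vac$ is isomorphic to $\mf g\otimes\Lambda[\xi]$. Here $\mf g$ is the part of weight $0$ and $\xi$ is an odd variable.

The closest earlier results are the following. For a Lie conformal algebra which is the direct sum of its torsion and a free module, the image of the basic complex was found in \cite{DSK09}; it differs from the whole complex only in degree $1$. For vertex algebras the poles of the cochains allow the torsion to contribute in every degree. The case $\partial=0$ of \eqref{eq:intro-coker} is \cite[Thm.1.1(a)]{BDSK21}, and the differential Harrison complex appears in \cite{BDSKV19}. The idea of using Cartan's formula to confine the cohomology to two weights is taken from \cite{BDSK20}, where it is applied to conformal Poisson vertex algebras of differential polynomials. The residue operations of Section \ref{sec:2.3} are due to Beilinson and Drinfeld \cite{BD04}.

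Section \ref{sec:2} describes the complexes. In Sections \ref{sec:3} and \ref{sec:4} we determine which chiral operations come from basic ones. The main results are proved in Sections \ref{sec:5} and \ref{sec:6}.

We work over a field $\F$ of characteristic $0$, and unadorned tensor products are over $\F$. Koszul signs arising from permutations of tensor factors are left implicit. Statements of \cite{DSHK25} are numbered as in its arXiv version.

\section{Chiral operations and the basic cohomology complex}\label{sec:2}

\subsection{Chiral operations and vertex algebra cohomology}\label{sec:2.1}

A \emph{$\partial$-module} is a vector superspace with an even endomorphism $\partial$. The words free, torsion, and countably generated refer to the ring $\F[\partial]$, and $\Hom_\partial$ denotes the space of $\F[\partial]$-linear maps of either parity. On a tensor product, $\partial$ acts by the Leibniz rule. Recall that a submodule of a free module is free, and that for every $\partial$-module $N$ the module $N\otimes\F[\partial]$ is freely generated by the subspace $N\otimes1$.

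Let $\mc O_n=\F[(z_i-z_j)^{\pm1}\mid 1\leq i<j\leq n]$. Given $\partial$-modules $N_1,\dots,N_n,M$, the space $P(N_1,\dots,N_n;M)$ of \emph{chiral operations} consists of the linear maps $f\colon N_1\otimes\dots\otimes N_n\otimes\mc O_n\to M_n$ such that
\begin{align}
f(\partial_iv\otimes p)+\lambda_if(v\otimes p)&=f(v\otimes\partial_{z_i}p)\,,\label{eq:S1}\\
f(v\otimes(z_i-z_j)p)&=(\partial_{\lambda_j}-\partial_{\lambda_i})f(v\otimes p)\,,\label{eq:S2}
\end{align}
where $\partial_i$ acts on the $i$-th factor. Thus $P(N;M)=\Hom_\partial(N,M)$. For $n=0$ we get $M/\partial M$, whose elements are written $\tint m$. The sum of the equations \eqref{eq:S1} is
\begin{equation}\label{eq:S0}
f(\partial v\otimes p)=\partial f(v\otimes p)\,.
\end{equation}

Chiral operations form a pseudo tensor category \cite{BD04,BDSHK19}, see \cite[Ex.6.6]{DSHK25}. Permutations act simultaneously on the arguments, the $\lambda_i$ and the $z_i$. An $m$-ary operation $g$ is inserted in the first argument of $f$ by
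\begin{equation}\label{eq:comp}
\begin{split}
&(f\circ_1g)(v\otimes v'\otimes qh)\\
&\quad=f_{\lambda_1+\dots+\lambda_m,\lambda_{m+1},\dots}
\big(g_{\lambda_1-\partial_{z_1},\dots,\lambda_m-\partial_{z_m}}(v\otimes q)\otimes v'\otimes h|_{z_1=\dots=z_m}\big)\,.
\end{split}
\end{equation}
Here $q\in\mc O_m$, the function $h$ has no poles on $z_k=z_l$ for $k,l\leq m$, and the derivatives are applied to $h$ before it is restricted.

For a $\partial$-module $U$, the space $W(U)=\bigoplus_{n\geq0}P(\Pi U,\dots,\Pi U;\Pi U)^{S_n}$ is a Lie superalgebra, where $\Pi$ reverses the parity. Vertex algebra structures on $U$, without vacuum, correspond to the odd binary elements $X\in W(U)$ with $[X,X]=0$ \cite[Thms.3.4, 6.12]{BDSHK19}. Up to sign, $X(a\otimes b\otimes 1)$ is the $\lambda$-bracket, and $X(a\otimes b\otimes(z_2-z_1)^{-1})$ is ${:}ab{:}+\int_0^{\lambda}[a_\sigma b]\,d\sigma$, where $\lambda=\lambda_1$.

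As in \cite{DSHK25}, a module $M$ over a vertex algebra $V$ carries an operator $\partial$. If $V$ is unital, $\vac$ is required to act as the identity. Let $X$ define the semidirect product $V\oplus M$. Then
$$
C^n(V,M)=P(\Pi V,\dots,\Pi V;\Pi M)^{S_n}\subset W(V\oplus M)\,,\qquad d=\ad X\,.
$$
Homomorphisms of $V$-modules, and restriction to subalgebras of $V$, give morphisms of complexes.

\subsection{The basic complex as a complex with coefficients}\label{sec:2.2}

Basic cochains are defined as above, with $M[\lambda_1,\dots,\lambda_n]$ in place of $M_n$. The operator $\partial$ multiplies their values by $\partial+\lambda_1+\dots+\lambda_n$.

For a $\partial$-module $M$, let $M[t]$ be the $\partial$-module with operator $\partial^M-t$. It is free, and evaluation at $t=0$ is a surjective homomorphism $M[t]\to M$. If $M$ is a $V$-module, then so is $M[t]$, with the $\F[t]$-linear action.

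\begin{lemma}\label{lem:basic}
We have $\wt C(V,M)\simeq C(V,M[t])$. Under this isomorphism $\partial$ becomes multiplication by $t$, and $\varphi$ becomes evaluation at $t=0$.
\end{lemma}
\begin{proof}
In $M[t]_n$ we have $t=\partial^M+\lambda_1+\dots+\lambda_n$, so every element has a unique representative in $M[\lambda_1,\dots,\lambda_n]$. This identifies the cochains and the maps $\partial$ and $\varphi$. The basic differential \cite[Prop.3.7(c), Def.5.9]{DSHK25} has two kinds of terms. In the first, $X$ is inserted in the cochain by \eqref{eq:comp}. In the second, the cochain is inserted in $X$, and $X$ is written as a polynomial in the variable attached to its other argument. Written in this way, $X$ is the action of $V$ on $M$, whose $\F[t]$-linear extension is the action on $M[t]$. Hence all terms agree with those of the differential of $C(V,M[t])$, computed on the above representatives.
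\end{proof}

This description uses no filtration of $V$, so it applies to every vertex algebra. For $n\geq1$ the functor $M\mapsto M_n\simeq M[\lambda_1,\dots,\lambda_{n-1}]$ is exact. Therefore $t$ is injective on $\wt C^n$, with image $\ker\varphi$. On $\wt C^0=M$ it has image $\ker\varphi$ and kernel $M^\partial$. This gives the exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to\wt C(V,M)/M^\partial\xrightarrow{\ t\ }\wt C(V,M)\xrightarrow{\ \varphi\ }\Gamma(V,M)\to0\,,
\end{equation}
and \eqref{eq:les} follows. Note that $\Gamma^0=C^0$.

\begin{definition}
An operation $f\in P(N_1,\dots,N_n;M)$ \emph{lifts} if it lies in the image of $P(N_1,\dots,N_n;M[t])$.
\end{definition}

If $f$ lifts, then so does any $f\circ_ig$. A map in $\Hom_\partial(N,M)$ lifts if and only if it factors through a free module. By averaging over $S_n$, a cochain lies in $\Gamma$ if and only if it lifts as an operation.

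\subsection{Residue operations and the Harrison complex}\label{sec:2.3}

Define $\mu\in P(N_1,N_2;N_1\otimes N_2)$ by
$$
\mu(a\otimes b\otimes p(z))=\Res_{z}\,p(z)\,\big(e^{z(\lambda_1+\partial)}a\big)\otimes b\,,\qquad z=z_2-z_1\,.
$$
A vertex algebra with zero $\lambda$-bracket is the same as a commutative associative differential superalgebra, and its operation $X$ is the product composed with $\mu$ (up to the sign due to $\Pi$). Applying this to the symmetric algebra of $N_1\oplus N_2\oplus N_3$, we see that $\mu$ is skewsymmetric and satisfies the Jacobi identity. So each element $\ell\in\mc Lie(n)$ of the Lie operad gives an operation $\mu_\ell\in P(N_1,\dots,N_n;Y)$, where $Y=N_1\otimes\dots\otimes N_n$. A \emph{residue operation} is a sum of operations $g\circ\mu_\ell$ with $g\in\Hom_\partial(Y,M)$.

For $2\leq j\leq n$ and $g\in P(N_2,\dots,N_1\otimes N_j,\dots,N_n;M)$, let $g\circ\mu_{1j}$ be obtained by applying $\mu$ to the arguments $1$ and $j$, and then applying $g$. By \eqref{eq:comp},
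\begin{equation}\label{eq:mu1j}
\begin{split}
&(g\circ\mu_{1j})(v\otimes p)=0\quad\text{if $p$ has no pole on } z_1=z_j\,,\\
&(g\circ\mu_{1j})\Big(v\otimes\frac{q}{z_j-z_1}\Big)=g_{\lambda_2,\dots,\lambda_1+\lambda_j,\dots,\lambda_n}(v\otimes q)\quad\text{if } \partial_{z_1}q=0\,.
\end{split}
\end{equation}

Consider the $(n-1)!$ maps $\alpha\colon\{1,\dots,n-1\}\to\{1,\dots,n\}$ with $\alpha(i)>i$. To $\alpha$ we attach the function $p_\alpha=\prod_{i<n}(z_{\alpha(i)}-z_i)^{-1}$. We also attach the Lie monomial obtained by bracketing the entry in position $i$ into position $\alpha(i)$, successively for $i=1,\dots,n-1$. Let $\mu_\alpha$ be the corresponding operation. By \eqref{eq:mu1j} and induction, $\mu_\alpha(v\otimes p_\beta)=\delta_{\alpha\beta}v$. As $\dim\mc Lie(n)=(n-1)!$, these monomials form a basis of $\mc Lie(n)$, and a residue operation has a unique expression
\begin{equation}\label{eq:residue}
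f=\sum_\alpha g_\alpha\circ\mu_\alpha\,,\qquad\text{where }\ g_\alpha(v)=f(v\otimes p_\alpha)\,.
\end{equation}

Let $A$ be a commutative associative differential superalgebra and $M$ a differential $A$-module. The \emph{differential Harrison complex} $C_{\partial,\Har}(A,M)$ consists, in degree $n\geq1$, of the maps in $\Hom_\partial(A^{\otimes n},M)$ which vanish on shuffle products, with the Hochschild differential \cite{Har62,BDSKV19}. It is zero in degree $0$. When $\partial=0$, it is the usual Harrison complex $C_{\Har}(A,M)$.

\begin{lemma}\label{lem:har}
The $S_n$-invariant residue operations, $n\geq1$, form a subcomplex of $C(A,M)$ isomorphic to $C_{\partial,\Har}(A,M)$. A Harrison cochain vanishes on an $S_n$-stable submodule $E\subset A^{\otimes n}$ if and only if all the corresponding maps $g_\alpha$ do.
\end{lemma}
\begin{proof}
Since $\mu$ is natural in $N_1$ and $N_2$, the map $\ell\otimes g\mapsto g\circ\mu_\ell$ respects compositions and permutations. It is injective by \eqref{eq:residue}, and $X$ is the image of the tensor product of the Lie bracket and the multiplication. Hence the invariant residue operations form the complex
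$$
\big(\mc Lie(n)\otimes\Hom_\partial((\Pi A)^{\otimes n},\Pi M)\big)^{S_n}\,,\qquad n\geq1\,,
$$
whose differential is the bracket with that tensor product. This is the $\F[\partial]$-linear part of the operadic cochain complex of the commutative algebra $A$, which in characteristic $0$ is the Harrison complex \cite[Sec.13.1]{LV12}. The identification comes from the presentation of $\mc Lie(n)^*$ as the quotient of $\F[S_n]$ by shuffles. It is therefore natural in the $S_n$-module $A^{\otimes n}$, which gives the last claim.
\end{proof}

We shall also use Barr's theorem \cite{Bar68}: there are idempotents in the algebras $\mathbb Q[S_n]$ which commute with the Hochschild differential and project the Hochschild complex onto the Harrison complex.

\section{The radical of an $\F[\partial]$-module}\label{sec:3}

\subsection{Split modules and tame modules}

\begin{definition}
The \emph{radical} $\rad N$ of a $\partial$-module $N$ is the common kernel of all elements of $\Hom_\partial(N,\F[\partial])$. We call $N$ \emph{radical} if $\rad N=N$, and \emph{split} if $N/\rad N$ is free. We call $N$ \emph{tame} if it is a direct sum of modules each of which is torsion or countably generated.
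\end{definition}

The radical contains the torsion, is preserved by homomorphisms, and commutes with direct sums. A module is split if and only if it is the direct sum of a radical module and a free module. Free modules and modules of countable dimension are tame.

Part (a) of the next lemma is the analogue of Stein's theorem on countable abelian groups, and has the same proof, see \cite{Fuc70}.

\begin{lemma}\label{lem:rad}
\begin{enumerate}[(a)]
\item A countably generated $\partial$-module is split.
\item If $T$ is torsion and $R$ is radical, then $T\otimes R$ is radical.
\item If $N_1$ and $N_2$ are torsion free, then $\rad(N_1\otimes N_2\otimes N)=0$ for every $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The quotient $Y$ by the radical embeds in a product of copies of $\F[\partial]$. Let $y_1,y_2,\dots$ generate $Y$. Let $Y_k$ consist of the elements having a multiple, by a nonzero polynomial in $\partial$, in the submodule generated by $y_1,\dots,y_k$. Since $Y_k$ is torsion free of finite rank, its projection to a suitable finite set of coordinates is injective, so $Y_k$ is finitely generated. Thus each $Y_{k+1}/Y_k$ is finitely generated and torsion free, hence free, and $Y=\bigcup_kY_k$ is free.

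(b) The module $T$ is a union of finite-dimensional submodules $T'$. For each of them $\Hom_\partial(T'\otimes R,\F[\partial])=\Hom_\partial(R,(T')^*\otimes\F[\partial])=0$, as the last target is free.

(c) The module $N_1\otimes N_2$ embeds in a direct sum of copies of $\F(x)\otimes\F(y)$, on which $\partial$ acts as $s=x+y$. Substitute $y=s-x$ and expand at $x=\infty$. This embeds $\F(x)\otimes\F(y)$ in $\F[s]((x^{-1}))$. Taking the coefficients of the powers of $x$, we find that the homomorphisms $\psi\colon N_1\otimes N_2\to\F[\partial]$ separate points. Then the maps $\psi\otimes1$, with values in the free module $\F[\partial]\otimes N$, separate the points of $N_1\otimes N_2\otimes N$.
\end{proof}

\subsection{Tensor powers of a tame module}

\begin{proposition}\label{prop:En}
Let $V$ be a tame $\partial$-module with torsion $T$ and radical $R$. For every $n\geq1$ the module $V^{\otimes n}$ is split, and its radical is
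\begin{equation}\label{eq:En}
E_n=\sum_{i=1}^nT^{\otimes(i-1)}\otimes R\otimes T^{\otimes(n-i)}\,.
\end{equation}
\end{proposition}
\begin{proof}
Torsion modules and countably generated modules are each closed under tensor products. So $V^{\otimes n}$ is a direct sum of modules $T'\otimes N$, with $T'$ torsion and $N$ countably generated; either factor may be the trivial module $\F$. Such a module is split by Lemma \ref{lem:rad}(a) and (b). Hence $V^{\otimes n}$ is split, and its radical is a radical module.

By Lemma \ref{lem:rad}(b), $E_n\subset\rad V^{\otimes n}$. The filtration $T\subset R\subset V$ induces a finite filtration of $V^{\otimes n}/E_n$. Its successive quotients are tensor products of copies of $T$, $R/T$ and $V/R$, which contain a factor $V/R$ or at least two factors $R/T$. They have zero radical, since $V/R$ is free, or by Lemma \ref{lem:rad}(c), respectively. A radical module has no nonzero homomorphism to any of them. Therefore $\rad V^{\otimes n}$ maps to zero in $V^{\otimes n}/E_n$.
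\end{proof}

\section{Lifting of chiral operations}\label{sec:4}

\subsection{Operations with a free argument}

The proof of \cite[Prop.5.7]{DSHK25} lifts an operation whose arguments are all free. In fact one free argument is enough.

\begin{lemma}\label{lem:free}
If one of the modules $N_i$ is free, every $f\in P(N_1,\dots,N_n;M)$ lifts.
\end{lemma}
\begin{proof}
We may assume that $N_n=\F[\partial]\otimes U$. Identify $M_n$ with $M[\lambda_1,\dots,\lambda_{n-1}]$. Conditions \eqref{eq:S1} and \eqref{eq:S2} are equivalent to \eqref{eq:S0} together with
\begin{equation}\label{eq:reduced}
\begin{split}
f(\partial_iv\otimes p)+\lambda_if(v\otimes p)&=f(v\otimes\partial_{z_i}p)\,,\\
f(v\otimes(z_n-z_i)p)&=\partial_{\lambda_i}f(v\otimes p)\,,\qquad i<n\,.
\end{split}
\end{equation}
The operator $\partial$ of $M$ does not occur in \eqref{eq:reduced}. The subspace $Y_0=N_1\otimes\dots\otimes N_{n-1}\otimes U$ freely generates $N_1\otimes\dots\otimes N_n$, and it is stable under $\partial_1,\dots,\partial_{n-1}$. Regard the restriction of $f$ to $Y_0\otimes\mc O_n$ as a map to $M[t][\lambda_1,\dots,\lambda_{n-1}]$, and let $\wt f$ be its unique extension satisfying \eqref{eq:S0} for $M[t]$. Equations \eqref{eq:reduced} hold for $\wt f$ on $Y_0$. They hold everywhere, because all operators in them commute with $\partial$. So $\wt f$ is a chiral operation. At $t=0$ it agrees with $f$ on $Y_0$, hence everywhere.
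\end{proof}

\subsection{Operations with a radical argument}

\begin{lemma}\label{lem:poles}
Let $n\geq2$ and $f\in P(N_1,\dots,N_n;M)$.
\begin{enumerate}[(a)]
\item If $v_1\in\rad N_1$ and $p$ is polynomial in $z_1$, then $f(v_1\otimes\dots\otimes v_n\otimes p)=0$.
\item If $f(v\otimes p)=0$ for all $v$ and all $p$ polynomial in $z_1$, then $f=\sum_{j=2}^ng_j\circ\mu_{1j}$ for some $g_j\in P(N_2,\dots,N_1\otimes N_j,\dots,N_n;M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ denote an element of $\mc O_n$ independent of $z_1$. By partial fractions, $\mc O_n$ is spanned by the functions $(z_2-z_1)^kq$ and $(z_j-z_1)^{-k-1}q$, with $k\geq0$ and $j\geq2$.

(a) By \eqref{eq:S1}, the map $v_1\mapsto f(v_1\otimes\dots\otimes v_n\otimes q)$ intertwines $\partial$ with $-\lambda_1$. Since $M_n$ is free over $\F[\lambda_1]$, this map kills $\rad N_1$. By \eqref{eq:S2}, the same holds with $(z_2-z_1)^kq$ in place of $q$.

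(b) Let $g_j(v\otimes q)=f(v\otimes(z_j-z_1)^{-1}q)$. By \eqref{eq:S2} and the assumption, this element is killed by $\partial_{\lambda_1}-\partial_{\lambda_j}$. Eliminating $\lambda_j$, we see that the kernel of this operator on $M_n$ is the copy of $M_{n-1}$ in the variables $\lambda_2,\dots,\lambda_1+\lambda_j,\dots,\lambda_n$. Condition \eqref{eq:S1} for the argument $N_1\otimes N_j$ of $g_j$ is the sum of the conditions \eqref{eq:S1} for the arguments $1$ and $j$ of $f$. The other conditions on $g_j$ follow directly from those on $f$. Thus $g_j$ is a chiral operation.

Let $f'=f-\sum_jg_j\circ\mu_{1j}$, and consider the space of all $p$ such that $f'(v\otimes p)=0$ for every $v$. By \eqref{eq:mu1j}, it contains the functions $(z_2-z_1)^kq$ and $(z_j-z_1)^{-1}q$. By \eqref{eq:S1}, it is stable under $\partial_{z_1}$. So it equals $\mc O_n$, and $f'=0$.
\end{proof}

\subsection{The obstruction to lifting}

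\begin{proposition}\label{prop:lift}
Let $n\geq1$, and suppose that the tensor product of every nonempty subfamily of $N_1,\dots,N_n$ is split. Let $Y=N_1\otimes\dots\otimes N_n$ and $f\in P(N_1,\dots,N_n;M)$.
\begin{enumerate}[(a)]
\item $f$ is the sum of an operation that lifts and a residue operation.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ lifts;
\item $f$ vanishes on $\rad Y\otimes\mc O_n$;
\item $f(v\otimes p_\alpha)=0$ for all $v\in\rad Y$ and all $\alpha$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We use induction on $n$. For $n=1$ every operation is a residue operation. For $n\geq2$, write $N_1=\rad N_1\oplus N_1'$ with $N_1'$ free. Composing $f$ with the two projections gives $f=f'+f''$, where $f'$ vanishes on $N_1'$ and $f''$ vanishes on $\rad N_1$. By Lemma \ref{lem:free}, $f''$ lifts. By Lemma \ref{lem:poles}, $f'=\sum_jg_j\circ\mu_{1j}$. The inductive assumption applies to each $g_j$. Composition with $\mu_{1j}$ preserves both the operations that lift and the residue operations, so (a) follows.

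(b) Let $\wt f$ be a lift of $f$. By \eqref{eq:S0}, the map $v\mapsto\wt f(v\otimes p)$ is a homomorphism from $Y$ to the free module $M[t][\lambda_1,\dots,\lambda_{n-1}]$. It kills $\rad Y$, so (i) implies (ii). Clearly (ii) implies (iii). Assume (iii), and write $f=f''+\sum_\alpha g_\alpha\circ\mu_\alpha$, where $f''$ lifts. Since $f''$ satisfies (iii), equation \eqref{eq:residue} shows that each $g_\alpha$ factors through the free module $Y/\rad Y$. Hence each $g_\alpha$ lifts, and so does $f$.
\end{proof}

\begin{example}\label{ex:tree}
We construct modules $N'$ and $N$ with zero radical, and an operation in $P(N',N;\F)$ which does not lift.

Let $\mc T$ be the tree of finite words in $0,1$. For an infinite word $\omega$, let $\omega|k$ be its initial segment of length $k$. In the module of all functions $\mc T\to\F[x]$, let $N$ be the $\F[x]$-submodule generated by the indicator functions $e_u$, $u\in\mc T$, and by all the elements
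$$
s_{\omega,m}=\sum_{k\geq m}x^{k-m}e_{\omega|k}\,,\qquad m\geq0\,.
$$
Let $N'=\Hom_{\F[x]}(N,\F[x])$. It contains the evaluation $\delta_u$ at each $u\in\mc T$. Let $\partial$ act by $x$ on $N$, by $-x$ on $N'$, and by $0$ on $\F$. Identify $\F[\lambda_1,\lambda_2]/(\lambda_1+\lambda_2)$ with $\F[x]$ by $\lambda_1\mapsto x$, and set
$$
f(a\otimes v\otimes(z_2-z_1)^k)=D^k\big(a(v)\big)\,,\qquad k\in\mathbb Z\,.
$$
Here $D=\frac{d}{dx}$, and its negative powers are the powers of $\int_0^x$. Since $DD^k=D^{k+1}$ and $[D^k,x]=kD^{k-1}$ for all $k\in\mathbb Z$, the map $f$ is a chiral operation.

Suppose that $f$ lifts. Evaluate the lift at $p=1$, and put $y=\lambda_1$, $x=-\lambda_2$. This gives a bilinear map $b\colon N'\times N\to\F[x,y]$ such that
$$
b(xa,v)=y\,b(a,v)\,,\qquad b(a,xv)=x\,b(a,v)\,,\qquad b(a,v)|_{y=x}=a(v)\,.
$$
Call a sequence $a_k\in N'$ null if every element of $N$ is killed by almost all $a_k$. Following Specker \cite{Spe50}, we claim that then $b(a_k,v)=0$ for almost all $k$, for each $v$. If not, pass to a subsequence with all $b(a_k,v)\neq0$. Choose positive integers with $r_{k+1}>r_k+\deg_yb(a_k,v)$, and let $a=\sum_kx^{r_k}a_k\in N'$. Then $b(a,v)\equiv\sum_{k\leq m}y^{r_k}b(a_k,v)$ modulo $y^{r_{m+1}}$. So $\deg_yb(a,v)\geq r_m$ for all $m$, which is absurd.

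For each $\omega$, the sequence $\delta_{\omega|k+1}-x\delta_{\omega|k}$ is null. Hence
$$
\gamma_\omega(v)=y^{-k}\,b(\delta_{\omega|k},v)\in\F[x,y^{\pm1}]
$$
is independent of $k\gg0$, and it is $\F[x]$-linear in $v$.

For fixed $v$, we have $\gamma_\omega(v)\neq0$ for only finitely many $\omega$. Indeed, an infinite set of such words has an accumulation point, so it contains words $\omega_i$ branching off from that point at strictly increasing levels. For sufficiently large $k_i$, the words $u_i=\omega_i|k_i$ are pairwise incomparable and $b(\delta_{u_i},v)\neq0$. This is impossible, because $\delta_{u_i}$ is a null sequence.

As $\mc T$ is countable, there is an $\omega$ with $\gamma_\omega(e_u)=0$ for all $u$. Then $\gamma_\omega(s_{\omega,0})=x^m\gamma_\omega(s_{\omega,m})$ for all $m$, so $\gamma_\omega(s_{\omega,0})=0$. But its value at $y=x$ is $1$. This contradiction shows that $f$ does not lift.
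\end{example}

\section{Relation between basic cohomology and vertex algebra cohomology}\label{sec:5}

\subsection{The cokernel of the canonical map}

Let $V$ be a vertex algebra with torsion $T$ and radical $R$, and let $M$ be a $V$-module. Consider the subalgebra
$$
A=\{a\in V\mid a_\lambda(V\oplus M)=0\}\,.
$$
It is a commutative associative differential superalgebra, and $M$ is a differential $A$-module. For $m\in V\oplus M$, the map $a\mapsto a_\lambda m$ intertwines $\partial$ with $-\lambda$, so $R\subset A$. The product commutes with $\partial$, the module $T\otimes T$ is torsion, and $T\otimes R$ is radical. Hence $TT\subset T$ and $TR\subset R$.

\begin{definition}
For $n\geq1$, let $C^n_{\Har}(T,R;M)$ be the space of maps in $\Hom_\partial(E_n,M)$ which vanish on the images of the shuffle operators of $E_n$, where $E_n$ is given by \eqref{eq:En}. Let $C^0_{\Har}(T,R;M)=0$. By the above inclusions, the Hochschild differential is defined on these spaces.
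\end{definition}

\begin{theorem}\label{thm:coker}
Let $V$ be a vertex algebra which is tame as a $\partial$-module, for example one of countable dimension, and let $M$ be any $V$-module.
\begin{enumerate}[(a)]
\item For $n\geq1$, a cochain lies in $\Gamma^n(V,M)$ if and only if it vanishes on $E_n\otimes\mc O_n$.
\item Restriction to $E_n$ gives an exact sequence of complexes
$$
0\to\Gamma(V,M)\to C(V,M)\to C_{\Har}(T,R;M)\to0\,.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Propositions \ref{prop:En} and \ref{prop:lift}(b).

For (b), write $V=R\oplus V'$ with $V'$ free, and let $\pi\colon V\to R$ be the projection. The module $R$ is tame, because the radical of a countably generated module is a direct summand of it. Hence $A=R\oplus(A\cap V')$ is tame, with the same $T$, $R$ and $E_n$ as $V$. Consider the restriction morphism
$$
C(V,M)/\Gamma(V,M)\to C(A,M)/\Gamma(A,M)\,.
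$$
It is injective by (a). It is also surjective by (a), since $f\in C^n(A,M)$ and $f\circ\pi^{\otimes n}\in C^n(V,M)$ agree on $E_n\otimes\mc O_n$.

By Lemma \ref{lem:har}, Proposition \ref{prop:lift}(a), and averaging over $S_n$, the complex $C(A,M)$ is the sum of its subcomplexes $\Gamma(A,M)$ and $C_{\partial,\Har}(A,M)$. By \eqref{eq:residue} and Proposition \ref{prop:lift}(b), their intersection consists of the Harrison cochains vanishing on $E_n$. Finally, $E_n$ is a direct summand of the $\partial$-module $A^{\otimes n}$, and averaging gives an $S_n$-equivariant projection onto it. So the restriction $C_{\partial,\Har}(A,M)\to C_{\Har}(T,R;M)$ is surjective, and (b) follows.
\end{proof}

\begin{remark}
Tameness cannot be omitted. Take $V=N'\oplus N$ from Example \ref{ex:tree} and $M=\F$, with $X=0$. Then $E_n=0$ and $d=0$, but $\Gamma^2\neq C^2$. So the conclusion fails even in cohomology. Adjoining a vacuum gives a unital counterexample to (a).
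\end{remark}

\subsection{A criterion for the long exact sequence}

Recall that $K=\ker(\partial|_V)$. It is a subalgebra of $T$, and it acts on $M^\partial$.

\begin{theorem}\label{thm:criterion}
Let $V$ be an arbitrary vertex algebra, unital or not.
\begin{enumerate}[(a)]
\item If $\partial V$ is free, then for every $V$-module $M$ we have an exact sequence of complexes
$$
0\to\Gamma(V,M)\to C(V,M)\to C_{\Har}(K,M^\partial)\to0\,.
$$
\item The inclusion $\Gamma(V,V)\subset C(V,V)$ is a quasi-isomorphism if and only if $\partial V$ is free and $H_{\Har}(K,K)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Since $V/K\simeq\partial V$ is free, $V$ is the direct sum of $K$ and a free module. So $V$ is tame, $T=R=K$, and $E_n=K^{\otimes n}$. As $\Hom_\partial(K^{\otimes n},M)=\Hom(K^{\otimes n},M^\partial)$, the claim follows from Theorem \ref{thm:coker}.

(b) By (a), it remains to show that $\partial V$ is free whenever the inclusion is a quasi-isomorphism. The derivation $\partial$ is a cocycle in $C^1(V,V)$. Hence it lies in $\Gamma^1+dC^0$, which equals $\Gamma^1$ because $C^0=\Gamma^0$. Thus $\partial$ is the value at $t=0$ of a homomorphism $g\colon V\to V[t]$. Clearly $\ker g\subset K$, and $K\subset\ker g$ since $V[t]$ is torsion free. Therefore $\partial V\simeq V/K$ embeds in the free module $V[t]$, so it is free.
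\end{proof}

The first condition of the criterion holds for large classes of vertex algebras.

\begin{proposition}\label{prop:dVfree}
The module $\partial V$ is free in each of the following cases:
\begin{enumerate}[(a)]
\item $\partial=L_{(0)}$ for some $L\in V$;
\item $V$ has countable dimension and $\partial$ kills the center of $V$;
\item $V$ is graded by $\frac1r\mathbb Z_{\geq0}$ for some integer $r\geq1$, the operator $\partial$ has degree $1$, and $\ker\partial^2=\ker\partial$.
\end{enumerate}
In cases (a) and (b), the center of $V$ is $K$.
\end{proposition}
\begin{proof}
We know that $K\subset R$ and that $R$ is central. In case (a), $[v_\lambda L]=0$ implies $[L_\lambda v]=0$, and hence $\partial v=0$. So the center is $K$, and $v\mapsto[v_\lambda L]$ embeds $V/K$ in the free module $V[\lambda]$, with $\partial$ acting as $-\lambda$. In case (b), the center equals both $K$ and $R$, and $V/R$ is free by Lemma \ref{lem:rad}(a). In case (c), $\partial$ is injective on $\partial V$. By induction on the degree, a graded complement to $\partial^2V$ in $\partial V$ generates $\partial V$ freely.
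\end{proof}

The second condition can be made explicit when $K$ is finitely generated.

\begin{corollary}\label{cor:etale}
Let $V$ be a unital vertex algebra such that the algebra $K$ is finitely generated. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma(V,M)\subset C(V,M)$ is a quasi-isomorphism for every $M$;
\item it is a quasi-isomorphism for $M=V$;
\item $\partial V$ is free and $K$ is a finite product of finite field extensions of $\F$.
\end{enumerate}
\end{corollary}
\begin{proof}
An algebra as in (iii) is separable, so its Hochschild cohomology vanishes in positive degrees. By Barr's theorem and Theorem \ref{thm:criterion}(a), (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). Then $\partial V$ is free and $\Hom_K(\Omega,K)=H^1_{\Har}(K,K)=0$, where $\Omega$ is the finitely generated module of K\"ahler differentials of $K$. Let $\mf p$ be a minimal prime of $K$, with residue field $k$. The localization $K_{\mf p}$ is Artinian, so it has a submodule isomorphic to $k$, up to parity. Hence $\Hom_{K_{\mf p}}(\Omega_{\mf p},K_{\mf p})=0$ forces $\Omega\otimes_Kk=0$. It follows that $k$ is finite over $\F$, that $\mf p$ is maximal, and that $\mf p/\mf p^2\simeq\Omega\otimes_Kk=0$. So $K_{\mf p}=k$. Since all minimal primes are maximal, $K$ is the product of the finitely many fields $K_{\mf p}$.
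\end{proof}

If the torsion is as small as possible, the failure of the long exact sequence is confined to low degrees.

\begin{corollary}\label{cor:small}
Let $V$ be unital and tame, with $T=\F\vac$. Then $H^n(\Gamma)\simeq H^n(V,M)$ for $n\neq1,2$, and there is an exact sequence
$$
0\to H^1(\Gamma)\to H^1(V,M)\to\Hom_\partial(R/T,M)\to H^2(\Gamma)\to H^2(V,M)\to0\,.
$$
\end{corollary}
\begin{proof}
Put $E_0=\F$. The spaces $\Hom_\partial(E_n,M)$ form a cosimplicial vector space, with the Hochschild cofaces and with codegeneracies inserting $\vac$. For $n\geq2$, $E_n$ is spanned by tensors having a factor $\vac$, so there are no nonzero normalized $n$-cochains. The normalized $1$-cochains are $\Hom_\partial(R/T,M)$, and the differential is zero in degree $0$. By Barr's theorem, the cohomology of $C_{\Har}(T,R;M)$ is $\Hom_\partial(R/T,M)$, placed in degree $1$. Now apply Theorem \ref{thm:coker}.
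\end{proof}

\begin{example}
Let $V=\F[u^{(k)}\mid k\in\mathbb Z]$, with $\partial u^{(k)}=u^{(k+1)}$ and zero $\lambda$-bracket. By Lemma \ref{lem:rad}(c), $T=\F\vac$ and $R/T\simeq\F[\partial^{\pm1}]$. Thus $\Gamma(V,V)\subset C(V,V)$ is not a quasi-isomorphism, although the vacuum spans the torsion of $V$.
\end{example}

\section{Cohomology of conformal vertex algebras}\label{sec:6}

In this section $V$ is a conformal vertex algebra with Virasoro element $L$, and $M$ is a conformal $V$-module. Thus, on both $V$ and $M$, we have $L_{(0)}=\partial$, and $L_{(1)}$ is diagonalizable. Its eigenvalues are denoted by $\Delta$. The eigenspaces need not be finite-dimensional, and the eigenvalues need not be bounded below. By Proposition \ref{prop:dVfree}(a), $\partial V$ is free and $K$ is the center of $V$. If $\partial m=0$, then $(\lambda+\partial)L_\lambda m=0$, so $L_\lambda m=0$. Hence $\Delta=0$ on $K$ and on $M^\partial$.

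\subsection{Weights and Cartan's formula}

Set $\Delta(\lambda_i)=1$ and $\Delta(z_i)=-1$. We say that an $n$-cochain $f$, basic or not, has \emph{weight} $w$ if
\begin{equation}\label{eq:weight}
\Delta\big(f(v\otimes p)\big)=\Delta(v\otimes p)+1-n+w
\end{equation}
for all homogeneous $v$ and $p$. By \eqref{eq:comp}, weights add under composition. The element $X$ has weight $0$. The maps $d$ and $\varphi$ preserve weights, and $t$ raises them by $1$.

Conditions \eqref{eq:S1} and \eqref{eq:S2} are homogeneous. So every cochain is a sum of cochains of definite weights, finitely many of which are nonzero on any given $v\otimes p$. For $S\subset\F$, let $C_S$ and $\wt C_S$ consist of the cochains whose components have weights in $S$. They are direct summands of the complexes $C(V,M)$ and $\wt C(V,M)$. We write $C_{(w)}$ for $C_{\{w\}}$, and $H_{(w)}$ for its cohomology.

For an even element $a$ of a vertex algebra $U$, we have $[X,\tint a]=\pm a_{(0)}$ in $W(U)$. Let $\iota_a=\pm\ad\tint a$, with the same sign. This odd derivation inserts $\tint a$ in a cochain. The Jacobi identity gives Cartan's formula
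\begin{equation}\label{eq:cartan}
(d\iota_a+\iota_ad)f=a_{(0)}\circ f-\sum_if\circ_ia_{(0)}\,.
\end{equation}
Let $\iota=\iota_L$. It raises weights by $1$ and commutes with $\varphi$. On $M[t]$ we have $L_{(0)}=\partial+t$. Therefore \eqref{eq:S0} and \eqref{eq:cartan} give
\begin{equation}\label{eq:cartan0}
d\iota+\iota d=0\ \text{ on } C(V,M)\,,\qquad d\iota+\iota d=t\ \text{ on }\wt C(V,M)\,.
\end{equation}

\begin{proposition}\label{prop:acyclic}
The complex $\wt C_S$ is acyclic if $-1\notin S$.
\end{proposition}
\begin{proof}
Let $\theta$ be the endomorphism of $\wt C(V,M)$ which multiplies the component of weight $w$ by $w+1$. It is invertible on $\wt C_S$, so it suffices to show that $\theta$ is homotopic to zero.

Let $U=V\oplus M[t]$, and let $U[x]=U\otimes\F[x]$, where $\partial$ acts on $\F[x]$ as $\frac d{dx}$. Extend each chiral operation $f$ on $U$ to $U[x]$ by
\begin{align*}
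&f^x(u_1b_1\otimes\dots\otimes u_nb_n\otimes p)\\
&\quad=f_{\lambda_1+\partial_{x_1},\dots,\lambda_n+\partial_{x_n}}(u_1\otimes\dots\otimes u_n\otimes p)\,b_1(x_1)\cdots b_n(x_n)\big|_{x_1=\dots=x_n=x}\,,
\end{align*}
where $u_i\in U$ and $b_i\in\F[x]$. Substitute $\lambda_i+\partial_{x_i}$ for $\lambda_i$ in \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:comp}, and use the Leibniz rule. This shows that $f^x$ is a well-defined chiral operation and that $f\mapsto f^x$ is a morphism of operads. In particular, $X^x$ makes $U[x]$ a vertex algebra, in which $(Lx)_{(0)}=xL_{(0)}+L_{(1)}$.

Define $\pi\colon M[t][x]\to M[t]$ by $\pi(m(t)x^k)=\partial_t^km(t)$. It commutes with $\partial$, because $[-t,\partial_t]=1$, and it is a homomorphism of $V$-modules. For $f\in C(V,M[t])$, let
$$
\eta f=\pi\circ(\iota_{Lx}f^x)|_V\,.
$$
Extension to $U[x]$, restriction to $V$, and composition with $\pi$ all commute with the differentials. Represent the values of $f$ in $M[\lambda_1,\dots,\lambda_n]$. When the $i$-th argument is $x\partial v_i$, the value of $f^x$ is $(x+\partial_{\lambda_i})f(\partial_iv\otimes p)$. Since $\pi(xM)=0$, formula \eqref{eq:cartan} yields
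$$
\big((d\eta+\eta d)f\big)(v\otimes p)=L_{(1)}f(v\otimes p)-f(L_{(1)}v\otimes p)-\sum_i\partial_{\lambda_i}f(\partial_iv\otimes p)\,.
$$
By \eqref{eq:S1}, \eqref{eq:S2} and $\sum_i\partial_{z_i}p=0$, the last term, with its sign, equals
\begin{align*}
&\sum_i\partial_{\lambda_i}\big(\lambda_if(v\otimes p)\big)-\sum_i(\partial_{\lambda_i}-\partial_{\lambda_n})f(v\otimes\partial_{z_i}p)\\
&\qquad=\Big(n+\sum_i\lambda_i\partial_{\lambda_i}\Big)f(v\otimes p)+f\Big(v\otimes\sum_iz_i\partial_{z_i}p\Big)\,.
\end{align*}
Comparing with \eqref{eq:weight}, we obtain $d\eta+\eta d=\theta$.
\end{proof}

\subsection{The two weights of the cohomology}

\begin{theorem}\label{thm:conf}
Let $V$ be a conformal vertex algebra with center $K$, and let $M$ be a conformal $V$-module.
\begin{enumerate}[(a)]
\item For all $n\geq0$, we have $H^n(V,M)=H^n_{(0)}\oplus H^n_{(-1)}$, and $\varphi$ induces an isomorphism $\wt H^n(V,M)\simeq H^n_{(-1)}$.
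\item There is a long exact sequence, starting with $0\to\wt H^1\to H^0_{(0)}\to0$,
$$
\cdots\to\wt H^{n+1}\xrightarrow{\ \iota\varphi\ }H^n_{(0)}\to H^n_{\Har}(K,M^\partial)\to\wt H^{n+2}\xrightarrow{\ \iota\varphi\ }H^{n+1}_{(0)}\to\cdots\,.
$$
If $H_{\Har}(K,M^\partial)=0$, in particular if $K=\F\vac$, then $\iota\colon H^{n+1}_{(-1)}\to H^n_{(0)}$ is bijective for all $n\geq0$, and \eqref{eq:intro-conf} holds.
\item Let $M=V$. The differential graded Lie superalgebra $C(V,V)$ is quasi-isomorphic to the semidirect product $C_{(0)}\ltimes C_{(-1)}$, in which $C_{(-1)}$ is an abelian ideal. If $H_{\Har}(K,K)=0$, then $H^0_{(-1)}\simeq K$ is an ideal of $H(V,V)$, and
$$
H(V,V)/K\simeq H_{(0)}\otimes\Lambda[\xi]
$$
as Lie superalgebras, where $\Lambda[\xi]$ is the Grassmann algebra on one odd generator.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $v\in K^{\otimes n}$ with $n\geq1$. By Proposition \ref{prop:lift} and \eqref{eq:residue}, every $f\in C^n(V,M)$ satisfies $f(v\otimes p_\alpha)\in M^\partial$. Since $\Delta(v\otimes p_\alpha)=n-1$ and $\Delta=0$ on $M^\partial$, only the component of weight $0$ contributes to this value. So $C_S\subset\Gamma$ whenever $0\notin S$, by Proposition \ref{prop:lift}(b).

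The subspace $M^\partial\subset\wt C^0$ has weight $-1$. Hence, for $0\notin S$, \eqref{eq:ses} gives the exact sequence
$$
0\to\wt C_{S-1}\to\wt C_S\to C_S\to0\,.
$$
By Proposition \ref{prop:acyclic}, the first complex is acyclic. The cohomology of the second is $\wt H(V,M)$ if $-1\in S$, and zero otherwise. Taking $S=\{-1\}$ and $S=\F\setminus\{0,-1\}$, we obtain (a).

(b) The part of \eqref{eq:ses} which ends in weight $0$ is
$$
0\to\wt C_{(-1)}/M^\partial\xrightarrow{\ t\ }\wt C_{(0)}\to\Gamma_{(0)}\to0\,.
$$
The middle complex is acyclic, so the connecting map $H^n(\Gamma_{(0)})\to\wt H^{n+1}$ is bijective for $n\geq0$. Its inverse is $\iota\varphi$, because $d\iota g=tg$ for a basic cocycle $g$, by \eqref{eq:cartan0}. By Theorem \ref{thm:criterion}(a) and the proof of (a), $C_{(0)}/\Gamma_{(0)}\simeq C_{\Har}(K,M^\partial)$. The long exact sequence of this pair gives (b).

(c) By (a), the inclusion of the subalgebra $\bigoplus_{k\geq0}C_{(-k)}$ in $C(V,V)$ is a quasi-isomorphism, and its ideal $\bigoplus_{k\geq2}C_{(-k)}$ is acyclic. The quotient is $C_{(0)}\ltimes C_{(-1)}$.

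By \eqref{eq:cartan0}, $\iota$ induces an odd derivation of $H(V,V)$. It vanishes on $H_{(0)}$, since $H_{(1)}=0$. Hence $\iota\colon H_{(-1)}\to H_{(0)}$ is an odd homomorphism of $H_{(0)}$-modules. If $H_{\Har}(K,K)=0$, then by (b) it is surjective with kernel $H^0_{(-1)}$. This kernel is isomorphic to $\wt H^0(V,V)$, which is the center $K$. So $H(V,V)/K$ is the semidirect product of $H_{(0)}$ with its adjoint module of reversed parity, as claimed.
\end{proof}

\begin{example}
Let $V$ be a conformal vertex algebra whose subspace $V_0$ of conformal weight $0$ is $\F\vac$. Then $K=\F\vac$, and Theorem \ref{thm:conf} gives
$$
\wt H^2(V,V)\simeq H^1_{(0)}\,,\qquad \wt H^3(V,V)\simeq H^2_{(0)}\,,\qquad H^2(V,V)\simeq H^2_{(0)}\oplus H^1_{(0)}\,.
$$
Here $H^1_{(0)}$ is the space of grading preserving derivations of $V$, modulo the operators $a_{(0)}$ with $\Delta(a)=1$. The space $H^2_{(0)}$ classifies the first order deformations which preserve the grading and the $\F[\partial]$-module structure. Thus $H^2(V,V)=0$ if and only if all such deformations are trivial and all grading preserving derivations are inner.
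\end{example}

\begin{thebibliography}{BDSHK19}

\bibitem[BDSHK19]{BDSHK19}
B. Bakalov, A. De Sole, R. Heluani, V.G. Kac,
\emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology},
Japan. J. Math. \textbf{14} (2019), 249--342.

\bibitem[BDSK20]{BDSK20}
B. Bakalov, A. De Sole, V.G. Kac,
\emph{Computation of cohomology of Lie conformal and Poisson vertex algebras},
Selecta Math. \textbf{26} (2020); arXiv:1903.12059.

\bibitem[BDSK21]{BDSK21}
B. Bakalov, A. De Sole, V.G. Kac,
\emph{Computation of cohomology of vertex algebras},
Japan. J. Math. \textbf{16} (2021), 81--154.

\bibitem[BDSKV19]{BDSKV19}
B. Bakalov, A. De Sole, V.G. Kac, V. Vignoli,
\emph{Poisson vertex algebra cohomology and differential Harrison cohomology},
arXiv:1907.06934.

\bibitem[BKV99]{BKV99}
B. Bakalov, V.G. Kac, A.A. Voronov,
\emph{Cohomology of conformal algebras},
Comm. Math. Phys. \textbf{200} (1999), 561--598.

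\bibitem[Bar68]{Bar68}
M. Barr,
\emph{Harrison homology, Hochschild homology and triples},
J. Algebra \textbf{8} (1968), 314--323.

\bibitem[BD04]{BD04}
A. Beilinson, V. Drinfeld,
\emph{Chiral algebras},
AMS Colloquium Publications 51, 2004.

\bibitem[DSHK25]{DSHK25}
A. De Sole, R. Heluani, V.G. Kac,
\emph{Conformal operads and the basic vertex algebra cohomology complex},
Japan. J. Math. \textbf{20} (2025), 113--167; arXiv:2407.05725.

\bibitem[DSK09]{DSK09}
A. De Sole, V.G. Kac,
\emph{Lie conformal algebra cohomology and the variational complex},
Comm. Math. Phys. \textbf{292} (2009), 667--719.

\bibitem[DSK13]{DSK13}
A. De Sole, V.G. Kac,
\emph{The variational Poisson cohomology},
Japan. J. Math. \textbf{8} (2013), 1--145.

\bibitem[Fuc70]{Fuc70}
L. Fuchs,
\emph{Infinite abelian groups, Vol. I},
Academic Press, 1970.

\bibitem[Har62]{Har62}
D.K. Harrison,
\emph{Commutative algebras and cohomology},
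Trans. Amer. Math. Soc. \textbf{104} (1962), 191--204.

\bibitem[LV12]{LV12}
J.-L. Loday, B. Vallette,
\emph{Algebraic operads},
Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Spe50]{Spe50}
E. Specker,
\emph{Additive Gruppen von Folgen ganzer Zahlen},
Portugaliae Math. \textbf{9} (1950), 131--140.

\bibitem[Tam02]{Tam02}
D. Tamarkin,
\emph{Deformations of chiral algebras},
Proceedings of the ICM, Beijing 2002, Vol. II, 105--116.

\end{thebibliography}

\end{document}
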